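# A Short Proof of the Conditional Donsker Theorem for Randomized Empirical Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical values of a randomization test come from the conditional distribution of a randomized statistic, given the data. Under a weak null hypothesis, the test is justified by the limit of that distribution. Dobler found this limit for the empirical process of observations that have been transformed by random elements of an algebraic group. This note gives a short proof of his theorem in its full generality, without measurability conditions on the indexing class.

The proof repeats the randomization a fixed number of times. By convexity, the bounded Lipschitz distance of the conditional distribution from its limit is dominated in mean by a single bounded continuous function of the replicates. The theorem then follows from the definition of ordinary weak convergence. No conditional central limit theorem, equicontinuity estimate, or discretization of the indexing class is needed. The same argument gives a conditional delta-method.

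## 1. Introduction

Randomization tests compare a statistic with its values on randomly transformed data. They go back to Fisher [6], and they are exact if the transformations leave the sampling distribution unchanged. Without this invariance they may still be asymptotically exact, in particular after a studentization; see Romano [10] and Janssen [8]. To prove this, one has to find the limit of a conditional distribution.

Hoeffding [7, Theorem 3.2] showed by a second moment computation that, for real-valued statistics, it suffices to study two conditionally independent replicates. Dümbgen and Del Conte-Zerial [5, Lemma 4.1] extended his criterion beyond the real line. Bücher and Kojadinovic [2] obtained a version for bootstrapped processes that need not be measurable. Kojevnikov [9] gives a recent account, which also points to a version in [13, Lemma 1.13.4].

For observations that are randomized separately by an algebraic group, the basic result is the conditional Donsker theorem of Dobler [3, Theorem 1]. It has recently been applied to multivariate Mann-Whitney effects [4]. Its proof has two parts. Conditional convergence of the marginals is derived from Hoeffding's theorem and an extended Cramér-Wold device. The passage to the whole process follows the proof of the conditional multiplier central limit theorem [12, Theorem 2.9.6] and uses asymptotic equicontinuity in mean [12, Lemma 2.3.11].

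Our aim is to replace all of these conditional arguments by one inequality. We keep two observations from [3]: the randomized process is a difference of two ordinary empirical processes, and its replicates are uncorrelated. The only limit theorems we import are the multivariate central limit theorem and the description of weak convergence by tightness and marginals.

Section 2 fixes the notation. Section 3 states the results and relates the argument to earlier ones, and Section 4 is a brief discussion. The appendix contains the proofs.

## 2. Empirical processes and repeated randomization

Let $\mathbf X_1,\mathbf X_2,\dots$ be i.i.d. random vectors in $\mathbb R^d$ with distribution $\mathbb P$. Let $\mathcal G$ be a group with uniform distribution $Q$ and with a jointly measurable action $(g,\mathbf x)\mapsto g(\mathbf x)$ on $\mathbb R^d$. Let $G_1,G_2,\dots$ be i.i.d. with distribution $Q$, independent of the data, and denote the distribution of $G_1(\mathbf X_1)$ by $\tilde{\mathbb P}$. For $f$ in a class $\mathcal F$ of measurable functions, put

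$$
Q_{\mathbf x}f=\int_{\mathcal G} f(g(\mathbf x))\,\mathrm dQ(g),\qquad
\tilde{\mathbb P}_nf=\frac1n\sum_{i=1}^n f(G_i(\mathbf X_i)),\qquad
\mathbb P_n^{\mathcal G}f=\frac1n\sum_{i=1}^n Q_{\mathbf X_i}f .
$$

We write $\tilde{\mathcal F}=\{\mathbf x\mapsto Q_{\mathbf x}f:f\in\mathcal F\}$ and study the process

$$
\tilde{\mathbb G}_n=\sqrt n\,(\tilde{\mathbb P}_n-\mathbb P_n^{\mathcal G}).
$$

We use the conventions of [12]. A function of finitely many independent variables is regarded as a map on the product of their probability spaces. A bounded map $Y$ has a bounded measurable majorant $Y^*\ge Y$ whose mean is the outer expectation $E^*Y$, and $E_*Y=-E^*(-Y)$. Weak convergence $W_n\rightsquigarrow W$ means that $E^*h(W_n)\to Eh(W)$ for all bounded continuous $h$. The sequence $W_n$ is *asymptotically tight* if for each $\varepsilon>0$ there is a compact set $K$ such that $\limsup_n P^*(\operatorname{dist}(W_n,K)\ge\delta)\le\varepsilon$ for all $\delta>0$. A class of square-integrable functions is *Donsker* if its normalized empirical process has bounded paths and converges weakly, in the supremum norm, to a tight limit.

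We will use two standard facts, valid for any set $T$.

* **(A)** A sequence of maps into $\ell^\infty(T)$ converges weakly to a tight limit if and only if it is asymptotically tight and all its finite-dimensional marginals converge weakly [12, Lemma 1.3.8 and Theorem 1.5.4].
* **(B)** A tight Borel distribution on $\ell^\infty(T)$ is determined by its finite-dimensional marginals [12, Lemma 1.5.3].

Now let $W_n=w_n(\mathbf X_1,\dots,\mathbf X_n,G_1,\dots,G_n)$ be an arbitrary map into a metric space $\mathbb D$. Its *replicates* are

$$
W_n^{(b)}=w_n(\mathbf X_1,\dots,\mathbf X_n,G_1^{(b)},\dots,G_n^{(b)}),\qquad b=1,2,\dots,
$$

where all $G_i^{(b)}$ are i.i.d. with distribution $Q$ and independent of the data. We denote by $E_G$ and $E_G^*$ the integral and the outer integral over the group elements, with the data held fixed.

Let $BL_1$ be the set of functions $h:\mathbb D\to[-1,1]$ with Lipschitz constant at most 1. For a Borel distribution $\mu$ on $\mathbb D$, define

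$$
\Delta(W_n,\mu)=\sup_{h\in BL_1}\big|E_G^*h(W_n)-\mu h\big|=\sup_{h\in BL_1}\big(E_G^*h(W_n)-\mu h\big). \tag{1}
$$

The two suprema agree because $BL_1=-BL_1$ and $-E_G^*h(W_n)\le E_G^*(-h)(W_n)$. By the same symmetry, the first supremum is unchanged if inner integrals replace the outer ones. Weak convergence of $W_n$ to $\mu$ given the data, in outer probability, means that $\Delta(W_n,\mu)\to0$ in outer probability. By Markov's inequality, this follows from $E^*\Delta(W_n,\mu)\to0$.

## 3. Main results

### 3.1 The conditional Donsker theorem

**Theorem 1** (Dobler [3]). *Suppose that $\mathcal F$ is $\tilde{\mathbb P}$-Donsker and that $\tilde{\mathcal F}$ is $\mathbb P$-Donsker. Then there is a tight zero-mean Gaussian process $\tilde{\mathbb G}$ in $\ell^\infty(\mathcal F)$ with covariance function*

$$
\sigma(f,f')=\mathbb P\big(Q_\cdot(ff')-Q_\cdot f\,Q_\cdot f'\big)
$$

*such that, as $n\to\infty$,*

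$$
E^*\sup_{h\in BL_1}\big|E_G^*h(\tilde{\mathbb G}_n)-Eh(\tilde{\mathbb G})\big|\to0 .
$$

*In particular, $\tilde{\mathbb G}_n\rightsquigarrow\tilde{\mathbb G}$ given $\mathbf X_1,\mathbf X_2,\dots$ in outer probability. Moreover, $\tilde{\mathbb G}_n$ is asymptotically measurable: $E^*h(\tilde{\mathbb G}_n)-E_*h(\tilde{\mathbb G}_n)\to0$ for all bounded continuous $h$.*

**Remark 1.** The statement in [3] also assumes that $\mathcal F$ is $\mathbb P$-Donsker and that $\|\mathbb P\|_{\mathcal F}$, $\|\tilde{\mathbb P}\|_{\mathcal F}$ and $\|\mathbb P\|_{\tilde{\mathcal F}}$ are finite. We do not use these assumptions. Nor do we use the group structure, which is already noted to be dispensable in [3, Remark 3].

The step from unconditional to conditional convergence is the following lemma.

**Lemma 1.** *Let $W^{(1)},W^{(2)},\dots$ be i.i.d. with a tight Borel distribution $\mu$ on a metric space $\mathbb D$. Suppose that, for every fixed $B\in\mathbb N$,*

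$$
(W_n^{(1)},\dots,W_n^{(B)})\rightsquigarrow(W^{(1)},\dots,W^{(B)})\quad\text{in }\mathbb D^B. \tag{2}
$$

*Then $E^*\Delta(W_n,\mu)\to0$.*

Here the $W^{(b)}$ are taken with values in a $\sigma$-compact set, so that the limit in (2) is Borel measurable and tight.

The proof applies (2) to a single test function, the distance between $\mu$ and the empirical measure of $B$ points:

$$
\Psi_B(z_1,\dots,z_B)=\sup_{h\in BL_1}\Big|\frac1B\sum_{b=1}^B h(z_b)-\mu h\Big| .
$$

An average of suprema dominates the supremum of the averages, and this gives

$$
E^*\Delta(W_n,\mu)\ \le\ E^*\Psi_B(W_n^{(1)},\dots,W_n^{(B)})\ \xrightarrow[n\to\infty]{}\ E\Psi_B(W^{(1)},\dots,W^{(B)})\ \xrightarrow[B\to\infty]{}\ 0. \tag{3}
$$

The three steps in (3) are verified in the appendix.

### 3.2 A conditional delta-method

Condition (2) is unconditional, so the ordinary delta-method can be applied to it. This yields a version of [3, Theorem 2].

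**Corollary 1.** *In the situation of Theorem 1, let $\varphi$ map $\mathbb A_\varphi\subset\ell^\infty(\mathcal F)$ into a normed space. Suppose that $\varphi$ is Hadamard-differentiable at $\tilde{\mathbb P}\in\mathbb A_\varphi$ tangentially to a closed subspace $\mathbb A_0$. Suppose also that $\tilde{\mathbb P}_n$ and $\mathbb P_n^{\mathcal G}$ take values in $\mathbb A_\varphi$, and that the weak limits of $\sqrt n(\tilde{\mathbb P}_n-\tilde{\mathbb P})$ and $\sqrt n(\mathbb P_n^{\mathcal G}-\tilde{\mathbb P})$ take values in $\mathbb A_0$. Then $\sqrt n(\varphi(\tilde{\mathbb P}_n)-\varphi(\mathbb P_n^{\mathcal G}))$ is asymptotically measurable and converges weakly to $\varphi'_{\tilde{\mathbb P}}(\tilde{\mathbb G})$ given the data, in outer probability.*

### 3.3 Relationship to Hoeffding's criterion

The statement of Lemma 1 is a weak form of Hoeffding's criterion, and we do not claim it as new. What this note contributes is the proof (3) and its use for Theorem 1.

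The closest earlier work is that of Bücher and Kojadinovic [2], whose arguments offer another route to Theorem 1. They proceed in three stages: a second moment computation for one test function, a separate lemma on random measures that gives uniformity over $BL_1$ in separable spaces, and an extension to non-measurable processes (their Lemma 3.1). In (3), the supremum over $BL_1$ is part of the test function, and the definition of weak convergence already allows for non-measurability. Uniformity is thus needed only for an i.i.d. sample from the limit distribution. The empirical measure of the replicates also appears in [2, Section 2], as an equivalent formulation of consistency, but it is not used there to pass from joint to conditional convergence. We know [13, Lemma 1.13.4] only through [9] and have not compared its proof with ours.

Each ingredient of (3) is classical. The inequality is the convexity step that opens the proof of the symmetrization lemma [12, Lemma 2.3.1]. The last limit is a form of Varadarajan's theorem [14], and we include its usual proof. Recovering a random measure from the empirical measure of conditionally i.i.d. draws is standard in the theory of exchangeability [1]; see also [11] for the related notion of propagation of chaos.

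## 4. Discussion

Hoeffding's criterion asks for two replicates, whereas Lemma 1 asks for any fixed number. For randomized empirical processes this costs nothing, because the joint limit is Gaussian and independence can be read off from pairwise covariances. In return, no conditional limit theorem has to be proved, not even for the marginals. Like the original theorem, the argument concerns convergence in outer probability. It makes no claim about almost sure convergence.

## Appendix: Proofs

**Proof of Lemma 1.** We verify the three steps of (3).

*The inequality.* Put $Y=\Psi_B(W_n^{(1)},\dots,W_n^{(B)})$. For every $h\in BL_1$ we have, pointwise,

$$
\frac1B\sum_{b=1}^B h(W_n^{(b)})-\mu h\le Y^* .
$$

Hold the data fixed and take outer integrals over the blocks $(G_1^{(b)},\dots,G_n^{(b)})$, $b=1,\dots,B$, one after the other. On the left, each block occurs in only one summand. On the right, the integrand is bounded and measurable, so Fubini's theorem applies. Hence

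$$
E_G^*h(W_n)-\mu h\le E_GY^* .
$$

By (1), $\Delta(W_n,\mu)\le E_GY^*$. This bound is a measurable function of the data with mean $EY^*=E^*Y$.

*The limit in $n$.* The function $\Psi_B$ is bounded by 2. As a supremum of functions that are 1-Lipschitz for the maximum metric on $\mathbb D^B$, it is continuous. The limit is therefore an instance of (2).

*The limit in $B$.* Let $\varepsilon>0$. Since $\mu$ is tight, there is a Borel partition $A_0,A_1,\dots,A_k$ of $\mathbb D$ such that $\mu(A_0)\le\varepsilon$ and $A_1,\dots,A_k$ are non-empty with diameters at most $\varepsilon$. Choose $a_j\in A_j$ for $j\ge1$. Every $h\in BL_1$ differs from $\sum_{j=1}^k h(a_j)1_{A_j}$ by at most $\varepsilon+1_{A_0}$. If $\mu_B$ denotes the empirical measure of $W^{(1)},\dots,W^{(B)}$, it follows that

$$
\Psi_B(W^{(1)},\dots,W^{(B)})\le\sum_{j=1}^k|\mu_B(A_j)-\mu(A_j)|+2\varepsilon+\mu_B(A_0)+\mu(A_0).
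$$

Each $\mu_B(A_j)$ has mean $\mu(A_j)$ and variance at most $1/B$. The right side thus has mean at most $k/\sqrt B+4\varepsilon$. Let $B\to\infty$ and then $\varepsilon\to0$. ∎

**Proof of Theorem 1.** We check (2) for $W_n=\tilde{\mathbb G}_n$. Fix $B$ and write

$$
\tilde{\mathbb G}_n^{(b)}=U_n^{(b)}-V_n,\qquad U_n=\sqrt n(\tilde{\mathbb P}_n-\tilde{\mathbb P}),\qquad V_n=\sqrt n(\mathbb P_n^{\mathcal G}-\tilde{\mathbb P}).
$$

Each $U_n^{(b)}$ is the normalized empirical process of an i.i.d. sample from $\tilde{\mathbb P}$. Since $\tilde{\mathbb P}f=\mathbb P(Q_\cdot f)$, the value $V_nf$ is the normalized empirical process of the data at $Q_\cdot f\in\tilde{\mathcal F}$. By the Donsker assumptions and (A), these processes are asymptotically tight. (This property carries over from the canonical sample spaces, because composition with a measure-preserving map does not increase outer probabilities.) Differences and finite products of compact sets are compact. By a union bound, $(\tilde{\mathbb G}_n^{(1)},\dots,\tilde{\mathbb G}_n^{(B)})$ is therefore asymptotically tight in $\ell^\infty(\mathcal F)^B=\ell^\infty(\mathcal F\times\{1,\dots,B\})$.

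For the marginals, note that

$$
\tilde{\mathbb G}_n^{(b)}f=\frac1{\sqrt n}\sum_{i=1}^n\xi_i^{(b)}(f),\qquad \xi_i^{(b)}(f)=f(G_i^{(b)}(\mathbf X_i))-Q_{\mathbf X_i}f .
$$

The arrays $(\xi_i^{(b)}(f))_{b,f}$ are i.i.d. in $i$ and have square-integrable entries. Given $\mathbf X_i$, these entries have mean zero and are independent for different $b$. Conditioning on $\mathbf X_1$ gives

$$
E\big[\xi_1^{(b)}(f)\,\xi_1^{(c)}(f')\big]=1\{b=c\}\,\sigma(f,f'). \tag{4}
$$

By the multivariate central limit theorem and (A), the tuple $(\tilde{\mathbb G}_n^{(1)},\dots,\tilde{\mathbb G}_n^{(B)})$ converges weakly to a tight zero-mean Gaussian process with covariances (4).

The case $B=1$ defines $\tilde{\mathbb G}$. It also gives asymptotic measurability, by the definition of weak convergence applied to $h$ and $-h$. For general $B$, a tuple of $B$ independent copies of $\tilde{\mathbb G}$ is tight and zero-mean Gaussian with covariances (4). By (B), it has the distribution of the limit. Thus (2) holds, and Lemma 1 completes the proof. ∎

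**Proof of Corollary 1.** As in the preceding proof, (A) and the central limit theorem show that $(U_n^{(1)},\dots,U_n^{(B)},V_n)$ converges weakly to a tight limit $(U^{(1)},\dots,U^{(B)},V)$. This limit takes values in $\mathbb A_0^{B+1}$, and the differences $U^{(b)}-V$ are independent copies of $\tilde{\mathbb G}$.

The ordinary delta-method [12, Theorem 3.9.4] states the following. Let $\phi$ be Hadamard-differentiable at $\theta$ tangentially to $\mathbb D_0$, let $T_n$ take values in the domain of $\phi$, and let $\sqrt n(T_n-\theta)\rightsquigarrow T$ for a separable $T$ with values in $\mathbb D_0$. Then $\sqrt n(\phi(T_n)-\phi(\theta))\rightsquigarrow\phi'_\theta(T)$.

Apply this to $\phi(a_1,\dots,a_B,a)=(\varphi(a_b)-\varphi(a))_{b\le B}$ at $\theta=(\tilde{\mathbb P},\dots,\tilde{\mathbb P})$. By the linearity of $\varphi'_{\tilde{\mathbb P}}$,

$$
\Big(\sqrt n\big(\varphi(\tilde{\mathbb P}_n^{(b)})-\varphi(\mathbb P_n^{\mathcal G})\big)\Big)_{b\le B}\rightsquigarrow\Big(\varphi'_{\tilde{\mathbb P}}(U^{(b)}-V)\Big)_{b\le B}.
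$$

The components of the limit are independent copies of $\varphi'_{\tilde{\mathbb P}}(\tilde{\mathbb G})$, which is tight because $\varphi'_{\tilde{\mathbb P}}$ is continuous. Lemma 1 gives the conditional convergence, and the case $B=1$ gives asymptotic measurability. ∎

## References

[1] Aldous, D. J. (1985). Exchangeability and related topics. In *École d'Été de Probabilités de Saint-Flour XIII*, Lecture Notes in Math. **1117**, 1–198. Springer.

[2] Bücher, A. and Kojadinovic, I. (2019). A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. *J. Theoret. Probab.* **32**, 1145–1165. Numbering as in arXiv:1706.01031.

[3] Dobler, D. (2023). Randomized empirical processes by algebraic groups, and tests for weak null hypotheses. *Bernoulli* **29**, 1109–1136. Numbering as in arXiv:1912.08233.

[4] Dobler, D., Kuhn, J.-T., Amro, L. and Sattler, P. (2026). Quasi-randomization-based inference for multivariate Mann-Whitney effects under random missingness. arXiv:2609.07435.

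[5] Dümbgen, L. and Del Conte-Zerial, P. (2013). On low-dimensional projections of high-dimensional distributions. *IMS Collections* **9**, 91–104.

[6] Fisher, R. A. (1935). *The Design of Experiments*. Oliver and Boyd.

[7] Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. *Ann. Math. Statist.* **23**, 169–192.

[8] Janssen, A. (1997). Studentized permutation tests for non-i.i.d. hypotheses and the generalized Behrens-Fisher problem. *Statist. Probab. Lett.* **36**, 9–21.

[9] Kojevnikov, D. (2026). On the conditional consistency of the bootstrap. arXiv:2611.02243.

[10] Romano, J. P. (1990). On the behavior of randomization tests without a group invariance assumption. *J. Amer. Statist. Assoc.* **85**, 686–692.

[11] Sznitman, A.-S. (1991). Topics in propagation of chaos. In *École d'Été de Probabilités de Saint-Flour XIX*, Lecture Notes in Math. **1464**, 165–251. Springer.

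[12] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

[13] van der Vaart, A. W. and Wellner, J. A. (2023). *Weak Convergence and Empirical Processes*, 2nd ed. Springer.

[14] Varadarajan, V. S. (1958). On the convergence of sample probability distributions. *Sankhyā* **19**, 23–26.
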